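\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\isom}{\mathfrak{isom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
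\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Frame bundles determine their base up to triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs of connected oriented Riemannian manifolds $M,N$ whose oriented orthonormal frame bundles are isometric, in every dimension and without assuming compactness or completeness. When the fibers have the same volume, $M$ and $N$ are isometric unless they are $7$-dimensional spherical space forms related by triality. Such exceptional pairs exist and need not be homotopy equivalent. This gives a complete answer to a question of Benson Farb. It settles dimensions $3$, $4$ and $8$, which were left open by van Limbeek, and corrects his theorem in dimension $7$.
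\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected oriented Riemannian manifold of dimension $n\ge2$, and let $\pi:\SO(M)\to M$ be its bundle of positively oriented orthonormal frames. The Levi-Civita connection splits $T\SO(M)$ into a horizontal and a vertical part. Give the first the metric of $M$, give the second a bi-invariant metric of $\SO(n)$, and make the two orthogonal. The resulting metric goes back to O'Neill \cite{ON} and Mok \cite{Mok}, and is called the \emph{Sasaki--Mok--O'Neill metric} in \cite{vL}. It depends on the size of the fibers. We write $\SO_r(M)$ for the version in which a full turn of a frame in one coordinate plane has length $2\pi r$. Prescribing $r$ amounts to prescribing the volume of the fibers.

\begin{ques}[Farb, see \cite{vL}]\label{q:main}
Does the Riemannian manifold $\SO_r(M)$ determine $M$ up to isometry?
\end{ques}

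The best earlier result is due to van Limbeek \cite[Theorem A]{vL}. It states that the answer is yes among closed manifolds of dimension $n\ne3,4,8$. The three missing dimensions are inherited from the description of the Killing fields of $\SO(M)$ by Takagi and Yawata \cite{TY1,TY2}, on which the proof rests. Here we answer Question \ref{q:main} for all $M$. It turns out that dimensions $3$, $4$ and $8$ contain no counterexamples, but that dimension $7$ does.

We begin with the examples. Let $S^n_r$ be the round sphere of radius $r$. By a \emph{spherical space form of radius $r$} we mean a quotient $\Gamma\backslash S^n_r$, where $\Gamma\subset\SO(n+1)$ is finite and acts freely.

\begin{ex}\label{ex:sphere}
Sending a frame $(u_1,\dots,u_n)$ at $p\in S^n_r$ to the matrix $(p/r,u_1,\dots,u_n)$ identifies $\SO_r(S^n_r)$ with $\SO(n+1)$, equipped with the bi-invariant metric $\frac{r^2}{2}\tr(A^tB)$. Hence $\SO_r(\Gamma\backslash S^n_r)=\Gamma\backslash\SO(n+1)$.
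\end{ex}

\begin{ex}\label{ex:lens}
Let $\rho_0,\rho_+,\rho_-:\Spin(8)\to\SO(8)$ be the vector and half-spin representations. Each is a double covering that maps the center $Z\cong\Z/2\times\Z/2$ onto $\{\pm1\}$. All three pull the metric of Example \ref{ex:sphere} back to the same multiple of the Killing form. In the usual coordinates on a Cartan subalgebra, the weights of $\rho_0$ are $\pm x_i$. Those of $\rho_+$ and $\rho_-$ are $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$, with an even and an odd number of minus signs respectively.

Let $c=\exp\bigl(\frac{2\pi}{13}(2,2,2,4)\bigr)$, an element of order $13$. Up to signs, the rotation angles of $\rho_0(c),\rho_+(c),\rho_-(c)$ are $\frac{2\pi}{13}$ times
\[(2,2,2,4),\qquad(5,1,1,1),\qquad(1,3,3,3).\]
Put $\Delta=Z\langle c\rangle$. Each $\rho_j(\Delta)$ is cyclic of order $26$ and acts freely on $S^7_r$. The quotients are the lens spaces
\[M_0=L(26;1,1,1,11),\qquad M_+=L(26;1,1,1,5),\qquad M_-=L(26;1,1,1,9).\]
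Since $\Delta$ contains $\ker\rho_j$, we have isometries
\[\SO_r(M_j)=\rho_j(\Delta)\backslash\SO(8)\cong\Delta\backslash\Spin(8)\qquad(j=0,+,-).\]
No two of the $M_j$ are isometric. Indeed, conjugacy of the groups in $\mathrm O(8)$ would force their last parameters to agree up to sign modulo $26$. Moreover $M_-$ is not homotopy equivalent to $M_0$ or $M_+$. A homotopy equivalence between $L(26;1,1,1,q)$ and $L(26;1,1,1,q')$ requires $q\equiv\pm t^4q'\pmod{26}$ for a unit $t$ \cite[\S29]{Co}, whereas $-1$ and $9$ are squares modulo $13$ and $5$ and $11$ are not.
\end{ex}

Thus \cite[Theorem A]{vL} does not hold as stated for $n=7$. The step that fails is in Section 5 of that paper, which uses that $\Spin(n+1)$ has a single central involution. There are three when $4$ divides $n+1$, and for $n=7$ triality permutes them.

\begin{ex}\label{ex:flat}
If $B$ is a connected Riemannian $1$-manifold, then $\SO_r(S^1_s\times B)$ and $\SO_s(S^1_r\times B)$ are both isometric to $S^1_r\times S^1_s\times B$. For $B$ a circle this is \cite[Example 1.3]{vL}.
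\end{ex}

Our main theorem says that these constructions account for everything.

\begin{mainthm}\label{thm:A}
Let $M,N$ be connected oriented Riemannian manifolds of dimension $n\geq2$, not necessarily complete, and let $r,s>0$. Then $\SO_r(M)$ and $\SO_s(N)$ are isometric if and only if one of the following holds.
\begin{enumerate}
\item $r=s$, and $M$ and $N$ are isometric.
\item $n=7$ and $r=s$; the manifolds are spherical space forms $M=\Gamma\backslash S^7_r$ and $N=\Gamma'\backslash S^7_r$ with $-1\in\Gamma\cap\Gamma'$; and some automorphism of $\PSO(8)$ maps $\Gamma/\{\pm1\}$ onto $\Gamma'/\{\pm1\}$.
\item $n=2$, and $M\cong S^1_s\times B$ and $N\cong S^1_r\times B$ for a connected Riemannian $1$-manifold $B$.
\end{enumerate}
\end{mainthm}

So Question \ref{q:main} has a positive answer in every dimension other than $7$, and for $n\ge3$ the fibers need not be normalized. The automorphisms induced by $\mathrm O(8)$ have index $3$ in $\operatorname{Aut}(\PSO(8))$. Hence for fixed $r$ at most three isometry types share a frame bundle, and Example \ref{ex:lens} attains this bound. Theorem \ref{thm:A} also covers full orthonormal frame bundles of nonorientable manifolds, since these are the oriented frame bundles of the orientation covers.

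The main tool is the following. Takagi and Yawata \cite{TY2} proved its first assertion for closed $M$ of dimension $n\neq3,4,8$ (see \cite[\S2.4]{vL}).

\begin{mainthm}\label{thm:B}
Let $M$ be a connected oriented Riemannian manifold of dimension $n\ge3$. Unless $M$ has constant curvature $1/r^2$, every Killing field on $\SO_r(M)$ is the sum of a generator of the structure group, the lift of a Killing field of $M$, and the vertical field of a parallel $2$-form. The same holds for every complete Killing field, unless $M$ is a spherical space form of radius $r$.
\end{mainthm}

The proof of Theorem \ref{thm:A} also shows how rarely the fibers fail to be determined.

\begin{mainthm}\label{thm:C}
In the setting of Theorem \ref{thm:A}, let $n\ge3$ and suppose that some isometry $\SO_r(M)\to\SO_s(N)$ does not map fibers to fibers. Then $M$ has constant curvature $1/r^2$, or $M$ is locally isometric to $S^{n-1}_r\times\R$, or $n=3$ and $M$ is a homogeneous space of $\SO(3)$ with scalar curvature $2/r^2$.
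\end{mainthm}

\subsection*{Outline of proof}
We regard the Killing fields of $X=\SO_r(M)$ as a representation of the structure group. The Jacobi equation along the fibers shows that an irreducible summand which moves the fibers has at most $n$ nonzero weights. Together with the Bianchi identity, this leaves only the standard representation, and that one forces constant curvature. Dimension $8$ causes no difficulty because the half-spin representations do not descend to $\SO(8)$. This proves Theorem \ref{thm:B}.

We then follow the strategy of \cite{vL} and compare the two copies of $\so(n)$ that come from $X\to M$ and $X\to N$. Away from space forms both are ideals. We show that they either coincide or commute, and that in the second case $\SO(n)$ acts effectively on $M$ or $N$. In dimension $4$ this uses the Ricci tensor of $X$ and the center of $\SO(4)$. If the action has cohomogeneity one, we compare volumes of orbits, as in \cite[\S4]{vL}. A transitive action occurs only for $n=3$, where we compute directly. For space forms, the problem reduces to the automorphisms of $\Spin(n+1)$.

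\subsection*{Outline of the paper}
Section \ref{sec:prelim} sets up notation and Section \ref{sec:act} treats actions of $\SO(n)$ on $n$-manifolds. Theorem \ref{thm:B} is proved in Section \ref{sec:killing}. For $n\ge3$, Theorems \ref{thm:A} and \ref{thm:C} are proved in Sections \ref{sec:fibers} and \ref{sec:round}, the latter dealing with spherical space forms. Section \ref{sec:surf} treats surfaces.

\section{Preliminaries}\label{sec:prelim}

In this section we fix conventions and record the geodesics, the Ricci tensor and the evident Killing fields of a frame bundle.

\subsection{The metric}
We identify $2$-vectors with skew endomorphisms by $(x\wedge y)z=\ip yzx-\ip xzy$, and we put $\ip AB=\frac12\tr(A^tB)$. Then $\ip A{x\wedge y}=\ip{Ay}x$. For $n\ge3$ this inner product on $\so(n)$ is a multiple of the Killing form, so all automorphisms preserve it. The curvature operator $R(x\wedge y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ is symmetric, and is the identity on the unit sphere.

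A frame at $p$ is an oriented isometry $u:\R^n\to T_pM$. A curve of frames $u(t)$ has velocity $(Z,\Phi)\in T_pM\oplus\so(T_pM)$, where $Z$ is the velocity of $\pi(u(t))$ and $\nabla_tu=\Phi u$. The metric of $X=\SO_r(M)$ is
\[|(Z,\Phi)|^2=|Z|^2+r^2|\Phi|^2.\]
(In the notation of \cite{vL}, $r^2=2\lambda$.) Rescaling lengths in $M$ and $r$ by the same factor rescales $X$, so we may take $r=1$ when convenient.

The structure group $G=\SO(n)$ acts freely and isometrically on $X$, and $\pi$ is a Riemannian submersion with totally geodesic fibers. An isometry $f:M\to N$ induces an isometry $u\mapsto df\circ u$ of frame bundles; if $f$ reverses orientation, we also reverse one vector of the frame. The following converse is Case 1 in \cite[\S4]{vL}.

\begin{lem}\label{lem:same}
If an isometry $\SO_r(M)\to\SO_s(N)$ maps fibers to fibers, then $r=s$ and $M\cong N$.
\end{lem}
\begin{proof}
The fibers have equal volume, so $r=s$. The induced bijection $M\to N$ is an isometry because both projections are Riemannian submersions.
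\end{proof}

\subsection{Geodesics and Ricci curvature}
The geodesic equations are a special case of Wong's equations \cite{Wo}.

\begin{lem}\label{lem:geo}
For $r=1$, a curve with velocity $(Z,\Phi)$ is a geodesic if and only if
\begin{equation}\label{eq:geo}
\nabla_t\Phi=0,\qquad\nabla_tZ=R(\Phi)Z.
\end{equation}
\end{lem}
\begin{proof}
Consider a variation with parameter $\sigma$ and variation field $(Y,\Psi)$. Commuting derivatives of $u$ gives $\nabla_\sigma Z=\nabla_tY$ and $\nabla_\sigma\Phi=\nabla_t\Psi+[\Psi,\Phi]+R(Y\wedge Z)$. Hence the first variation of energy is $\int\ip Y{R(\Phi)Z-\nabla_tZ}-\ip\Psi{\nabla_t\Phi}$.
\end{proof}

For a horizontal vector $Z$, a vertical vector $\Phi$ and an orthonormal basis $e_i$ of $T_pM$, O'Neill's formulas \cite[9.36]{Be} give
\begin{equation}\label{eq:ric}
\begin{aligned}
\Ric_X(Z,Z)&=\Ric_M(Z,Z)-\tfrac{r^2}2\textstyle\sum_i|R(Z\wedge e_i)|^2,\\
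\Ric_X(\Phi,\Phi)&=\tfrac{n-2}2|\Phi|^2+\tfrac{r^4}2|R(\Phi)|^2.
\end{aligned}
\end{equation}
The mixed term $\Ric_X(Z,\Phi)$ is a multiple of the divergence of $R$. By the second Bianchi identity it vanishes wherever $\Ric_M$ is parallel.

\subsection{Killing fields}
Let $i(X)$ be the finite-dimensional Lie algebra of Killing fields on $X$. The complete ones form the Lie algebra $\isom(X)$ of the Lie group $\Isom(X)$ \cite[Chapter II]{Ko}. If $\isom(X)$ spans $T_uX$ at one point, then $\Isom(X)$ has an open orbit. That orbit is complete and $X$ is connected, so $X$ is homogeneous.

We write a vector field on $X$ as $(Y,\Psi)$, where $Y(u)\in T_{\pi(u)}M$ and $\Psi(u)\in\so(T_{\pi(u)}M)$. It is Killing exactly when its inner product with the velocity of each geodesic is constant. For $r=1$, by \eqref{eq:geo}, this means that along all geodesics
\begin{equation}\label{eq:kill}
\ip{\nabla_tY}Z+\ip Y{R(\Phi)Z}+\ip{\nabla_t\Psi}\Phi=0.
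\end{equation}
There are three evident families of Killing fields:
\begin{itemize}
\item the generators $A^*=(0,uAu^{-1})$ of $G$, for $A\in\so(n)$, which form a Lie algebra $\frg$;
\item the lifts $Y^C=(Y,\nabla Y)$ of Killing fields $Y$ of $M$, whose flows are induced by those of $Y$;
\item the fields $\varphi^V=(0,\varphi)$ for parallel $2$-forms $\varphi$, which form a Lie algebra $\frp$.
\end{itemize}
The fields in $\frg$ and $\frp$ are complete. We will use that $i(K)=\frk_L\oplus\frk_R$ for a compact connected semisimple group $K$ with a bi-invariant metric, where the summands generate the left and right translations \cite[Theorem V.4.1]{He}. The next lemma is due to Takagi and Yawata \cite{TY1}; see \cite{Ba} for general connection metrics.

\begin{lem}\label{lem:fp}
\begin{enumerate}[(a)]
\item The $G$-invariant Killing fields on $X$ are the fields $(Y,\Psi)=Y^C+\varphi^V$. They satisfy $\nabla_Z\Psi=R(Z\wedge Y)$.
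\item The vertical Killing fields on $X$ are the fields $A^*+\varphi^V$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $r=1$. In (a), $Y$ and $\Psi$ are tensor fields on $M$, and \eqref{eq:kill} reads
\[\ip{\nabla_ZY}Z+\ip{\nabla_Z\Psi-R(Z\wedge Y)}\Phi=0.\]
So $Y$ is Killing and $\nabla_Z\Psi=R(Z\wedge Y)$. Every Killing field satisfies $\nabla_Z(\nabla Y)=R(Z\wedge Y)$, so $\Psi-\nabla Y$ is parallel.

In (b), \eqref{eq:kill} says that the field is Killing on each fiber and that $\Psi$ is parallel along horizontal curves. For $n=2$ this makes it a constant multiple of a generator of $G$. For $n\ge3$ we get $\Psi(u)=uA(p)u^{-1}+\varphi(p)$ with unique $A(p)$ and $\varphi(p)$, and then $u\,dA(Z)\,u^{-1}+\nabla_Z\varphi=0$ for all frames $u$ at $p$. Averaging over $u$ gives $\nabla\varphi=0$, and hence $dA=0$.
\end{proof}

\section{Actions of $\SO(n)$ on $n$-manifolds}\label{sec:act}

The first two lemmas of this section are special cases, at least for $n>5$, of the work of Kobayashi and Nagano \cite{KN}. We include proofs since we need low dimensions and incomplete metrics. We use the slice and principal orbit theorems \cite{Br} and the following classical fact.

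\begin{thm}[{\cite[II.3.1]{Ko}}]\label{thm:max}
If a compact connected group of dimension $k(k+1)/2$ acts effectively and isometrically on a closed connected Riemannian $k$-manifold, then the manifold is a round sphere or projective space, and the group is the identity component of its isometry group.
\end{thm}

\begin{lem}\label{lem:trans}
Suppose that $\SO(n)$, $n\ge4$, acts effectively, transitively and isometrically on a Riemannian $n$-manifold $M$. Then $n=7$ and $M$ has constant curvature.
\end{lem}
\begin{proof}
An isotropy algebra $\frh\subset\so(n)$ has dimension $n(n-3)/2$. If $n$ is even, $\frh$ does not have maximal rank, since otherwise the central element $-1$ would act trivially. The rank and dimension of $\frh$ have the same parity, and rank one implies dimension at most $3$. These remarks exclude $n=4,5,6$, where $\dim\frh=2,5,9$.

Let $n\ge7$ and consider $\R^n$ as an $\frh$-module. If it is reducible, then $\frh\subset\so(a)\oplus\so(n-a)$ with $1\le a\le n/2$ and $a(n-a)\le n$, so $a=1$. Then $\frh$ has codimension one in $\so(n-1)$, which is impossible in a compact semisimple algebra. If $\R^n$ is irreducible and $\C^n$ is not, then $\frh\subset\mathfrak u(n/2)$, whose dimension $n^2/4$ is too small. So $\C^n$ is irreducible and $\frh$ is semisimple. If $\frh$ is not simple, then $\C^n=\C^a\otimes\C^b$ with self-dual factors and $a,b\geq2$. This gives
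\[\dim\frh\le\tbinom{a+1}2+\tbinom{b+1}2\le3+\tfrac{n(n+2)}8<\tfrac{n(n-3)}2,\]
a contradiction.

So $\frh$ is simple. It is not of the form $\so(m)$, because $\binom{n-1}2-1$ is not a triangular number. Let $d\le n$ be the least dimension of a nontrivial real representation of $\frh$. We have $d=2m$ for $\mathfrak{su}(m)$ with $m=3$ or $m\ge5$, and $d=4m$ for $\mathfrak{sp}(m)$ with $m\ge3$. For $\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$ we have $d=26,54,112,248$. In all these cases $\dim\frh<d(d-3)/2$. This leaves $\frh=\frg_2$ and $n=7$. The isotropy representation is then the $7$-dimensional representation of $G_2$, which is transitive on $2$-planes.
\end{proof}

\begin{lem}\label{lem:nontrans}
Suppose that $\SO(n)$, $n\ge3$, acts effectively and isometrically, but not transitively, on a connected oriented Riemannian $n$-manifold $M$. Then the principal orbits are round spheres $S^{n-1}$, on which the action is standard up to an automorphism of $\SO(n)$. A principal isotropy group acts on $T_pM$ as the full group $\SO(n-1)$ of rotations fixing a normal vector.
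\end{lem}
\begin{proof}
Let the principal orbit $O$ through $p$ have dimension $k\le n-1$ and isotropy group $H$. The group $H$ acts faithfully on $T_pM$, preserves orientation, and fixes the normal space of $O$. So $H\subset\SO(k)$, and $\binom n2-k\le\binom k2$. This forces $k=n-1$ and $H=\SO(n-1)$. In particular $O$ is orientable and the action on it is effective. By Theorem \ref{thm:max}, $O$ is a round sphere or projective space. The latter is nonorientable if $n$ is odd, and if $n$ is even its connected isometry group $\PSO(n)$ is not isomorphic to $\SO(n)$.
\end{proof}

The last lemma is a case of Mostert's description of cohomogeneity one manifolds \cite{Mos}. Let $\SO(n)$, $n\ge2$, act isometrically on a connected Riemannian $n$-manifold $P$, with the standard $\SO(n-1)$ as principal isotropy group. The orbit space $B$ is a connected Riemannian $1$-manifold, possibly with boundary. Over an interior point $t$ the orbit is a round sphere, of radius $f(t)$ say. Let $g_0$ be the metric of the unit sphere.

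\begin{lem}\label{lem:rebuild}
Over an interval in the interior of $B$, the metric of $P$ is $dt^2+f(t)^2g_0$. If $B$ is not a circle, then $(B,f)$ determines $P$ up to isometry. If $B$ is a circle of length $\ell$ and $n\ge3$, then $P$ is the quotient of the warped product $\R\times_fS^{n-1}$ by $(t,v)\mapsto(t+\ell,\varepsilon v)$, for a sign $\varepsilon$.
\end{lem}
\begin{proof}
Let $c$ be a unit speed geodesic normal to the orbits and fixed by $\SO(n-1)$, the stabilizer of $e_1$. The map $(t,ge_1)\mapsto g\,c(t)$ gives the warped product description. If $B$ is a circle, the return map is an equivariant map of $S^{n-1}$, and so equals $\pm\id$ when $n\ge3$.

Over a boundary point of $B$, the isotropy group acts transitively on the normal sphere with stabilizer $\SO(n-1)$. It is therefore $\SO(n)$ or $\mathrm S(\mathrm O(1)\times\mathrm O(n-1))$. In normal exponential coordinates, a neighborhood of the orbit is a ball in $\R^n$ in the first case and $((-\delta,\delta)\times S^{n-1})/\{\pm1\}$ in the second. The first case occurs exactly when $f$ tends to $0$. Given two manifolds with the same $(B,f)$, with $B$ not a circle, the isometry $g\,c(t)\mapsto g\,c'(t)$ between their regular parts is the identity in these coordinates. Hence it extends to an isometry of the whole manifolds.
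\end{proof}

\section{Killing fields on frame bundles}\label{sec:killing}

In this section we prove Theorem \ref{thm:B}. Throughout it $r=1$. The group $G$ acts linearly on $i(X)$ by pulling back under right translations, and it preserves $\isom(X)$. For a frame $u$ at $p$ define
\[L_u:i(X)\to T_pM,\qquad L_u\xi=\pi_*\xi(u).\]
Then $L_{ug}\,\xi=L_u(g\xi)$ for $g\in G$.

\begin{lem}\label{lem:jacobi}
Let $n\ge2$ and identify $T_pM$ with $\R^n$ by means of $u$. Then $L_uA^2\xi=R(A)L_uA\xi$ for all $A\in\so(n)$ and $\xi\in i(X)$.
\end{lem}
\begin{proof}
The curve $u\exp(tA)$ is a geodesic with velocity $(0,A)$. Moving it by the local flow of $\xi$ produces a family of geodesics. The projections of these to $M$ have variation field $y(t)=L_u(\exp(tA)\xi)\in T_pM$. Differentiate the equation $\nabla_tZ=R(\Phi)Z$ in the direction of the variation. Since $Z=0$ on the initial geodesic, the result is $y''=R(A)y'$. Now put $t=0$.
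\end{proof}

This identity is very restrictive.

\begin{prop}\label{prop:alg}
Let $n\ge3$, and let $R$ be a symmetric operator on $\so(n)$ satisfying the first Bianchi identity. Let $E$ be a nontrivial irreducible real representation of $\SO(n)$, and let $L:E\to\R^n$ be a nonzero linear map with
\begin{equation}\label{eq:star}
LAv=R(A)Lv\qquad\text{for all }A\in\so(n),\ v\in AE.
\end{equation}
Then $E\cong\R^n$. Under such an isomorphism, $L$ is a multiple of a symmetric orthogonal matrix $Q$, and $R(A)=QAQ^{-1}$ for all $A$.
\end{prop}
\begin{proof}
We first make an observation about kernels. Suppose that $E=\R^k$ and that the image of $\so(n)$ in $\operatorname{End}(E)$ is $\so(k)$. Then $L$ is injective. Indeed, let $v$ be a unit vector with $Lv=0$, and let $w\perp v$ be a unit vector. Choose $A$ acting as $w\wedge v$. Then $v\in AE$ and $Av=w$, so $Lw=0$ by \eqref{eq:star}. This would give $L=0$.

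\smallskip\noindent\emph{Step 1: $E_\C$ has at most $n$ distinct nonzero weights.}
Let $E_\mu$ be a weight space for a Cartan subalgebra $\mathfrak t$. By irreducibility, the translates of $E_\mu$ and their complex conjugates span $E_\C$. So the real analytic function $g\mapsto Lg|_{E_\mu}$ on $\SO(n)$ is not identically zero, and hence is nonzero on a dense open set. After conjugating $\mathfrak t$, we may assume that $L$ is nonzero on every weight space. Choose $A\in\mathfrak t$ on which the nonzero weights take distinct nonzero values. By \eqref{eq:star}, each of the corresponding eigenvalues of $A$ on $E_\C$ is an eigenvalue of $R(A)$ on $\C^n$. There are at most $n$ of these.

\smallskip\noindent\emph{Step 2: $E\cong\R^n$ if $n\ne4$.}
Let $m=\lfloor n/2\rfloor$, and write weights in the standard basis $\epsilon_1,\dots,\epsilon_m$. They have integer coordinates because $E$ is a representation of $\SO(n)$. An irreducible complex representation contains every dominant weight below its highest weight \cite[\S21.3]{Hu}. For odd $n$, every nonzero dominant weight in $\Z^m$ dominates $\epsilon_1$. For even $n\ge6$, it dominates $\epsilon_1$ or $\epsilon_1+\epsilon_2$, and the Weyl orbit of the latter has $2m(m-1)>n$ elements. So $\pm\epsilon_1,\dots,\pm\epsilon_m$ are weights of $E_\C$. The nonzero weights come in pairs $\pm\mu$, and Step 1 leaves no room for another pair. Hence $E\cong\R^n$.

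\smallskip\noindent\emph{Step 3: $E\cong\R^4$ if $n=4$.}
Write $\so(4)=\Lambda^+\oplus\Lambda^-$. We have $E_\C=\operatorname{Sym}^a\C^2\otimes\operatorname{Sym}^b\C^2$ with $a+b$ even. By Step 1, $(a,b)$ is $(1,1)$, $(2,0)$ or $(4,0)$, up to reversing orientation. The first is $\R^4$, and we must exclude the other two.

In both cases $\Lambda^-$ acts trivially on $E$. Also $L$ has rank at least $3$: for $a=2$ it is injective by the observation above, and for $a=4$ its complexified image contains the four independent eigenvectors of Step 1. Apply \eqref{eq:star} to $A_+$ and to $A_++A_-$, where $A_\pm\in\Lambda^\pm$. It follows that $R(A_-)$ annihilates $L(A_+E)$ for all $A_+$, and hence annihilates $L(E)$. A skew endomorphism of $\R^4$ that vanishes on a hyperplane is zero, so $R(\Lambda^-)=0$. By symmetry, $R$ takes values in $\Lambda^+$.

An element of $\Lambda^+$ is a multiple of a complex structure, so it has at most two distinct eigenvalues on $\C^4$. This excludes $a=4$. For $a=2$, since $L$ is injective, \eqref{eq:star} shows that the eigenvalues of $R(A)$ are the nonzero eigenvalues of $A$ on $E_\C$, for $0\ne A\in\Lambda^+$. Hence $|R(A)|=c|A|$ on $\Lambda^+$ for a constant $c>0$. The three eigenvalues of the symmetric operator $R|_{\Lambda^+}$ are then each $\pm c$, so its trace is not zero. This contradicts the Bianchi identity, which says that $\tr R|_{\Lambda^+}=\tr R|_{\Lambda^-}$.

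\smallskip\noindent\emph{Step 4: the form of $L$ and $R$.}
Now $E=\R^n$ and $L$ is invertible. For orthonormal $x,y$, equation \eqref{eq:star} with $A=x\wedge y$ gives $Lx=R(A)Ly$, so $Lx\perp Ly$. Thus $L$ is a multiple of an orthogonal matrix $Q$. The skew matrix $Q^{-1}R(A)Q-A$ vanishes on the image of $A$, which has codimension at most one for generic $A$. Therefore $R(A)=QAQ^{-1}$ for all $A$.

As $R$ is both symmetric and orthogonal, $R^2=\id$. So $Q^2$ commutes with $\so(n)$, and $Q^2=\pm1$. Suppose $Q^2=-1$, so that $n\ge4$. Take a unit vector $y$, put $z=Qy$, and take a nonzero $x$ orthogonal to $y$ and $z$. Since $R(x\wedge y)=Qx\wedge Qy$, the cyclic sum of $R(x\wedge y)z$ equals $2Qx\ne0$, contrary to the Bianchi identity. Hence $Q^2=1$, and $Q$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\fri$ be $i(X)$ or $\isom(X)$, and decompose it into irreducible $G$-modules. A nontrivial summand consisting of vertical fields lies in $\frg$, by Lemma \ref{lem:fp}(b). If all nontrivial summands are of this kind, then $\fri=\frg\oplus\fri^G$, and Lemma \ref{lem:fp}(a) gives the required decomposition.

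Otherwise there is a nontrivial irreducible $E\subset\fri$ on which some $L_u$ is nonzero. By Lemma \ref{lem:jacobi} and Proposition \ref{prop:alg}, there is an isomorphism $\R^n\to E$, which we write $w\mapsto\xi_w$. Since $L_{ug}\xi_w=L_u\xi_{gw}$, the formula $T(uw)=L_u\xi_w$ defines a smooth field $T$ of endomorphisms of $TM$, not identically zero. By Proposition \ref{prop:alg}, at each point $T$ is either zero or a multiple of a symmetric orthogonal $Q$ with $R(A)=QAQ^{-1}$. In particular $T$ is symmetric everywhere.

Apply \eqref{eq:kill} to $\xi_w$ along horizontal geodesics. This gives $\ip{(\nabla_ZT)W}Z=0$ for all $Z,W$. So the tensor $\ip{(\nabla_ZT)W}{Z'}$ is skew in $Z,Z'$ and symmetric in $W,Z'$, and therefore vanishes. Thus $T$ is parallel. It is then nowhere zero, and it commutes with every $R(A)=QAQ^{-1}$, that is, with all of $\so(T_pM)$. Hence $Q=\pm1$ and $R=\id$ at every point, so $M$ has constant curvature $1$.

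Finally, $E$ and $\frg$ together span $T_uX$. If $\fri=\isom(X)$, it follows that $X$ is homogeneous. Then $M$ is complete, and so is a spherical space form of radius $1$.
\end{proof}

\section{Comparison of the two fibrations}\label{sec:fibers}

From now on $X=\SO_r(M)=\SO_s(N)$, with projections $\pi$ and $\pi'$. Let $G,G'\subset\Isom(X)$ be the two structure groups, with Lie algebras $\frg,\frg'$. Thus $M=X/G$ and $N=X/G'$. In this section we prove the following.

\begin{thm}\label{thm:generic}
Let $n\ge3$. Assume that $M$ is not a spherical space form of radius $r$ and that $N$ is not a spherical space form of radius $s$. Then $r=s$ and $M\cong N$. If the fibers of $\pi$ and $\pi'$ do not all agree, then $M$ is as described in Theorem \ref{thm:C}.
\end{thm}

By Lemma \ref{lem:same} we may assume that the fibers do not all agree. In particular $\frg\ne\frg'$.

\begin{claim}\label{cl:ricci}
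$M$ and $N$ are not both Ricci-flat.
\end{claim}
\begin{proof}
Suppose $M$ is Ricci-flat. By \eqref{eq:ric}, $\Ric_X$ is positive definite on the vertical space of $\pi$ and nonpositive on the horizontal space, and it has no mixed terms. So the vertical space is the sum of the positive eigenspaces of $\Ric_X$. If $N$ were Ricci-flat too, $\pi$ and $\pi'$ would have the same vertical spaces, and hence the same fibers.
\end{proof}

\begin{claim}\label{cl:lifts}
If $M$ is not Ricci-flat, then $G'$ commutes with $G$, and its action on $X$ is induced by an effective isometric action on $M$.
\end{claim}
\begin{proof}
By Theorem \ref{thm:B}, $\isom(X)=\frg\oplus\frc$, where $\frc$ is the centralizer of $\frg$. The same holds for $\frg'$. So $\frg$ is an ideal of $\isom(X)$, and so is each simple ideal $\frs$ of $\frg'$. Since $[\frs,\frg]\subset\frs\cap\frg$, either $\frs\subset\frg$ or $\frs\subset\frc$.

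We next check that $\frp$ contains no subalgebra isomorphic to $\frs$. Evaluation at any $p\in M$ would give a copy of $\frs$ in $\so(T_pM)$ that commutes with the image of $R$. If $n\ne4$, this copy is all of $\so(T_pM)$, so $R=0$. If $n=4$, it is $\Lambda^+$, $\Lambda^-$ or the graph of an isomorphism between them, and its centralizer is $\Lambda^-$, $\Lambda^+$ or $0$. So $R$ takes values in one of $\Lambda^\pm$. By symmetry and the Bianchi identity, the trace-free Ricci tensor and the scalar curvature then vanish. In every case $M$ would be Ricci-flat.

Suppose $\frs\subset\frc$, and write $\xi=Y_\xi^C+P_\xi$ with $P_\xi\in\frp$ for $\xi\in\frs$. The algebra $\frp$ is an ideal of $\frc$, being the kernel of $\pi_*$, and $\frs\not\subset\frp$. Hence $[\frs,\frp]\subset\frs\cap\frp=0$. As $\xi\mapsto Y_\xi^C$ is a homomorphism,
\[[\xi,\eta]-P_{[\xi,\eta]}=[\xi-P_\xi,\eta-P_\eta]=[\xi,\eta]+[P_\xi,P_\eta].\]
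So $-P$ is a homomorphism $\frs\to\frp$, and it vanishes by the previous paragraph. Thus $\frs$ consists of lifts of Killing fields of $M$.

It remains to see that no simple ideal of $\frg'$ lies in $\frg$. For $n\ne4$ this holds because $\frg'$ is simple and differs from $\frg$. For $n=4$, suppose $\frg'=\frs_1\oplus\frs_2$ with $\frs_1\subset\frg$. Then $\frs_2\subset\frc$. The corresponding subgroups $S_1,S_2\cong\SU(2)$ of $G'\cong\SO(4)$ both contain the central involution $z$ of $G'$. Since $z\in S_1\subset G$, it covers the identity of $M$. Since $z\in S_2$, it is induced by an isometry of $M$. So $z$ is the identity, which is absurd.

Therefore all of $G'$ is induced from $M$. The action on $M$ is effective because the action on $X$ is.
\end{proof}

By Claim \ref{cl:ricci} and symmetry, we may assume that $M$ is not Ricci-flat. Identify $\frg'$ with $\so(n)$, and let $Y_\xi$ be the Killing field of $M$ given by $\xi\in\so(n)$. The generators of $G'$ have constant length on $X$, so at every point of $M$
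\begin{equation}\label{eq:length}
|Y_\xi|^2+r^2|\nabla Y_\xi|^2=s^2|\xi|^2.
\end{equation}
Note also that if $H\subset G'$ is the stabilizer of $p=\pi(u)$, then the stabilizer of $\pi'(u)$ in $G$ is
\begin{equation}\label{eq:stab}
\{g\in G:ug\in G'u\}=\{u^{-1}\circ dh_p\circ u:h\in H\}.
\end{equation}
We distinguish three cases.

\subsection*{Case 1 ($G'$ is transitive on $M$ and $n\ge4$)}
By Lemma \ref{lem:trans}, $M$ has constant curvature $\kappa$. For a Killing field $Y$ we then have $\nabla_Z\nabla Y=\kappa\,Z\wedge Y$, which gives $d|\nabla Y|^2=-\kappa\,d|Y|^2$. So by \eqref{eq:length}, each function $(1-r^2\kappa)|Y_\xi|^2$ is constant. Some $Y_\xi$ vanishes at a point without vanishing identically, and hence $\kappa=1/r^2$. As $M$ is compact, it is a spherical space form of radius $r$. This case is therefore excluded by hypothesis.

\subsection*{Case 2 ($G'$ is transitive on $M$ and $n=3$)}
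Here $M=\SO(3)/H$ with $H$ finite; let $p$ be the base point. Let $A_1,A_2,A_3$ be the standard orthonormal basis of $\so(3)$, with $[A_1,A_2]=A_3$ and cyclically. In this basis the adjoint representation is the standard one. After changing the identification $G'=\SO(3)$ by a conjugation, we may assume that the fields $Y_i=Y_{A_i}$ are orthogonal at $p$. Put $x_i=|Y_i(p)|^2$, and let $u$ be the positively oriented one of the two frames $\pm(Y_i(p)/\sqrt{x_i})_i$.

Each $h\in H$ preserves the metric at $p$, so it commutes with $\operatorname{diag}(x_1,x_2,x_3)$. Hence the matrix of $dh_p$ in the frame $u$ is $h$ itself. By \eqref{eq:stab}, $N=G/H$ for the same subgroup $H$ of $\SO(3)$.

For Killing fields, Koszul's formula reads
\[2\ip{\nabla_UV}W=\ip{[U,V]}W+\ip{[U,W]}V+\ip U{[V,W]}.\]
It shows that at $p$
\begin{equation}\label{eq:b}
\nabla Y_i=b_i\,uA_iu^{-1},\qquad b_i^2=\frac{(x_j+x_k-x_i)^2}{4x_jx_k},\qquad\{i,j,k\}=\{1,2,3\}.
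\end{equation}
In particular the $b_i$ are not all zero. At $u$ we have $\ip{Y_i^C}{A_j^*}=r^2b_i\delta_{ij}$, and \eqref{eq:length} says that
\begin{equation}\label{eq:M3}
x_i+r^2b_i^2=s^2.
\end{equation}
The vectors $Y_i^C(u)$ are orthogonal, have length $s$, and span the vertical space of $\pi'$. So the vectors $\pi'_*A_i^*(u)$ are orthogonal, with squared lengths
\[r^2-\frac{r^4b_i^2}{s^2}=\frac{r^2}{s^2}\,x_i.\]
Thus the equivariant identification $M=\SO(3)/H=N$ is a homothety of ratio $r/s$.

In particular $N$ is not Ricci-flat, so Claim \ref{cl:lifts} and \eqref{eq:length} also hold with $M$ and $N$ interchanged. Homotheties do not change $|\nabla Y|$, so we obtain
\[\frac{r^2}{s^2}\,x_i+s^2b_i^2=r^2.\]
Comparing this with \eqref{eq:M3} gives $(r^4-s^4)b_i^2=0$. Hence $r=s$, and $M\cong N$.

With $r=s$, each of the three equations \eqref{eq:M3} is equivalent by \eqref{eq:b} to
\[\frac{2(x_1x_2+x_2x_3+x_3x_1)-x_1^2-x_2^2-x_3^2}{2x_1x_2x_3}=\frac2{r^2}.\]
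The left side is the scalar curvature of $M$ \cite[\S4]{Mi}. This is the third alternative of Theorem \ref{thm:C}.

\subsection*{Case 3 ($G'$ is not transitive on $M$)}
Lemma \ref{lem:nontrans} applies. If $\xi$ lies in the isotropy algebra of a principal point $p$, then $Y_\xi=0$ and $|\nabla Y_\xi|=|\xi|$ at $p$. So \eqref{eq:length} gives $r=s$. By \eqref{eq:stab}, the principal isotropy group of $G$ on $N$ is a standard $\SO(n-1)$. Hence Lemma \ref{lem:rebuild} applies to both $M$ and $N$, and they have the same orbit space
\[B=M/G'=X/(G\times G')=N/G.\]
Let $f_M$ and $f_N$ be the radius functions, and let $\nu$ be the common volume of the fibers of $\pi$ and $\pi'$. The $(G\times G')$-orbit over an interior point $t\in B$ has volume $\nu\operatorname{vol}(S^{n-1}_{f_M(t)})$ when computed using $\pi$, and $\nu\operatorname{vol}(S^{n-1}_{f_N(t)})$ when computed using $\pi'$. So $f_M=f_N$; call this function $f$. If $B$ is not a circle, it follows that $M\cong N$.

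If $B$ is a circle of length $\ell$, we must also compare the signs $\varepsilon_M$ and $\varepsilon_N$ of Lemma \ref{lem:rebuild}. Let $\gamma$ be a unit speed geodesic of $X$ orthogonal to the $(G\times G')$-orbits. It is the horizontal lift of a normal geodesic $c$ of $M$. We have $c(\ell)=c(0)$ exactly when $\varepsilon_M=1$, and in that case parallel transport around $c$ is trivial. So $\gamma(\ell)=\gamma(0)$ if and only if $\varepsilon_M=1$. The same holds for $N$. Hence $\varepsilon_M=\varepsilon_N$, and $M\cong N$.

It remains to find the local geometry. At the point $(t,e_1)$ of the warped product, the Killing field $Y$ given by $e_1\wedge e_2$ has $|Y|=f$ and $|\nabla Y|=|f'|$. So \eqref{eq:length} gives $f^2+r^2f'^2=r^2$, and therefore $f'(f+r^2f'')=0$ on the interior of $B$. The closed set where $f+r^2f''=0$ is also open: at each of its points $f''\ne0$, so $f'\ne0$ on a punctured neighborhood. If this set is empty, then $f\equiv r$ and $M$ is locally $S^{n-1}_r\times\R$. Otherwise $f''=-f/r^2$ throughout, and $M$ has constant curvature $1/r^2$. This completes the proof of Theorem \ref{thm:generic}.\qed

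\begin{rmk}
Case 2 does occur. Let $M$ be $\SO(3)$ with any left-invariant metric of scalar curvature $2/r^2$; these metrics form a two-parameter family. Then \eqref{eq:M3} holds with $s=r$. The Gram matrix of the vectors $Y_i^C(u)$ and $A_j^*(u)$ shows that $g'\cdot u\cdot g^{-1}\mapsto g\cdot u\cdot g'^{-1}$ is an isometry of $\SO_r(M)$. It does not preserve the fibers.
\end{rmk}

\section{Proof for spherical space forms}\label{sec:round}

If alternative (2) of Theorem \ref{thm:A} holds, then by Example \ref{ex:sphere} the two frame bundles are the quotients of $\PSO(8)$ by $\Gamma/\{\pm1\}$ and $\Gamma'/\{\pm1\}$. Automorphisms of $\PSO(8)$ are isometries, so the frame bundles are isometric. In view of Theorem \ref{thm:generic}, the following result completes the proofs of Theorems \ref{thm:A} and \ref{thm:C} for $n\ge3$.

\begin{thm}\label{thm:round}
Let $n\ge3$ and let $M=\Gamma\backslash S^n_r$. If $\SO_r(M)\cong\SO_s(N)$, then (1) or (2) of Theorem \ref{thm:A} holds.
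\end{thm}

Take $r=1$. Let $K=\Spin(n+1)$, and let $\Delta\subset K$ be the preimage of $\Gamma$, so that $X=\Delta\backslash K$. The metric of $K$ is a multiple of the Killing form, so all automorphisms of $K$ are isometries. The group $K$ is simple, except for $n=3$, where it is $\SU(2)\times\SU(2)$. By a \emph{partial inversion} we mean an isometry of $K$ that inverts some of the simple factors, possibly none, and fixes the others.

\begin{claim}\label{cl:Nround}
We have $s=1$, and $N$ is a spherical space form of radius $1$.
\end{claim}
\begin{proof}
Lift $\frg$ and $\frg'$ to Killing fields on $K$. Then $\frg$ is the standard $\so(n)$ in $\frk_R$, and $\frg'$ consists of fields of constant length. The component of such a field on each simple factor also has constant length. On a simple factor, the field $k\mapsto ak+kb$ has squared length
\[|a|^2+|b|^2+2\ip a{\operatorname{Ad}_kb}.\]
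The last term has mean zero, and by irreducibility it vanishes identically only if $a=0$ or $b=0$. A vector space is not the union of two proper subspaces. So on each factor $\frg'$ acts only on the left or only on the right. After applying a partial inversion, we have $\frg'\subset\frk_R$. Then $N$ is locally isometric to $K/K'$, where $K'$ is the compact connected subgroup with Lie algebra $\frg'$.

Suppose that $\frg'$ contains a nonzero ideal of $\frk$. Then $n=3$ and $K'$ is a factor of $K$. The horizontal distribution of $\pi'$ is then integrable, so $N$ is flat, whereas $K/K'$ is a round $3$-sphere. This is a contradiction.

So $K$ acts on the $n$-manifold $K/K'$ with finite kernel. By Theorem \ref{thm:max}, the pair $(\frk,\frg')$ is isomorphic to the standard pair $(\so(n+1),\so(n))$. Hence an automorphism of $K$ carries $\frg'$ to $\frg$. It follows that $N$ has constant curvature $1$, and that the fibers of $\pi'$ are locally isometric to those of $\pi$. These fibers are not flat, so $s=1$. Finally $N$ is compact because $X$ is.
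\end{proof}

Write $N=\Gamma'\backslash S^n_1$, and let $\Delta'\subset K$ be the preimage of $\Gamma'$.

\begin{claim}\label{cl:aut}
Some automorphism of $K$ maps $\Delta$ onto $\Delta'$.
\end{claim}
\begin{proof}
The isometry $\Delta\backslash K\to\Delta'\backslash K$ lifts to an isometry $F$ of $K$ with $F\Delta F^{-1}=\Delta'$, where we regard both groups as groups of left translations. The map $F$ permutes the simple ideals of $i(K)=\frk_L\oplus\frk_R$. It keeps the left and right algebras of each factor together, since they span the same distribution. So there is a partial inversion $\iota$ such that $F\iota$ preserves $\frk_L$, and hence normalizes the group of left translations. Such a map has the form $k\mapsto a\,\alpha(k)$, with $a\in K$ and $\alpha$ an automorphism.

It follows that $\iota\Delta\iota$ consists of left translations. On an inverted factor, conjugation by $\iota$ turns left translation by $\delta$ into right translation by $\delta^{-1}$, which is a left translation only if $\delta$ is central. So the components of elements of $\Delta$ in the inverted factors are central. If $K$ is simple, this gives $\iota\Delta\iota=\Delta$, since $\Delta$ is closed under inverses. If $n=3$, these components are $\pm1$, and again $\iota\Delta\iota=\Delta$. Therefore $\Delta'=a\,\alpha(\Delta)\,a^{-1}$.
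\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Let $\beta$ be an automorphism as in Claim \ref{cl:aut}, and let $z$ generate the kernel of $K\to\SO(n+1)$. If $n\ne7$, every automorphism of $K$ is induced by conjugation in $\mathrm O(n+1)$. If $n=7$, the outer automorphism group is the symmetric group on the three central involutions, and the automorphisms fixing $z$ are exactly those induced by $\mathrm O(8)$.

So unless $n=7$ and $\beta(z)\ne z$, the groups $\Gamma$ and $\Gamma'$ are conjugate in $\mathrm O(n+1)$, and $M\cong N$. In the remaining case $\Delta'$ contains $z$ and $\beta(z)$, and hence the whole center of $\Spin(8)$. Then so does $\Delta=\beta^{-1}(\Delta')$. Thus $-1\in\Gamma\cap\Gamma'$, and $\beta$ descends to an automorphism of $\PSO(8)$ as in (2).
\end{proof}

\section{Proof for surfaces}\label{sec:surf}

Let $n=2$ and $X=\SO_r(M)=\SO_s(N)$. In view of Example \ref{ex:flat}, it remains to show that (1) or (3) of Theorem \ref{thm:A} holds. Let $\xi$ and $\xi'$ be unit Killing fields generating $G$ and $G'$. Let $\kappa_M$ and $\kappa_N$ be the Gauss curvatures, regarded as functions on $X$. By \eqref{eq:ric}, for a unit vector $Z\perp\xi$ we have
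\begin{equation}\label{eq:ric2}
\Ric_X(\xi,\xi)=\tfrac12r^2\kappa_M^2,\qquad\Ric_X(Z,Z)=\kappa_M-\tfrac12r^2\kappa_M^2,
\end{equation}
and $\Ric_X(\xi,Z)=0$ on open sets where $\kappa_M$ is constant.

\begin{lem}\label{lem:surf}
If $[\xi,\xi']\ne0$, then $r=s$ and $M\cong N\cong S^2_r$.
\end{lem}
\begin{proof}
Take $r=1$. There is a nontrivial irreducible $G$-module $E\subset\isom(X)$. It is a plane on which the standard generator $J$ of $\so(2)$ acts as $k$ times a complex structure, for some integer $k\ge1$. By Lemma \ref{lem:fp}(b), vertical Killing fields are multiples of $\xi$. So the open set $U\subset X$ where $L_u|_E\ne0$ is not empty.

For $u\in U$, Lemma \ref{lem:jacobi} gives $L_uJ=\kappa_MJL_u$ on $E$. Hence $L_u|_E$ is invertible and $\kappa_M=\pm k$. The first fact shows that $X$ is homogeneous. The second shows that $\kappa_M$ is locally constant and nonzero on $U$.

Suppose $\kappa_M\ne1$ at a point of $U$. Near that point $\xi$ spans a simple eigenspace of $\Ric_X$, by \eqref{eq:ric2}. So $[\xi,\xi']$ vanishes on an open set and, being a Killing field, vanishes everywhere. This is a contradiction. Thus $\kappa_M=1$ on $U$. Then $X$ is Einstein with constant $\frac12$ on $U$, and hence everywhere by homogeneity. Now \eqref{eq:ric2} and its analogue for $N$ give $\kappa_M=\kappa_N=1$ everywhere and $s=1$. Both surfaces are complete and oriented, so both are unit spheres.
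\end{proof}

Assume from now on that $[\xi,\xi']=0$. By Lemma \ref{lem:fp}(a), $\xi'=(Y,\Psi)$, where $Y$ is a Killing field of $M$ and $\Psi=\nabla Y+\varphi$ with $\varphi$ parallel. If $Y=0$, the fibers agree and Lemma \ref{lem:same} applies. So assume $Y\ne0$; its zeros are then isolated.

The function $h=\ip\xi{\xi'}$ is invariant under the torus $G\times G'$. It satisfies $|h|=r|\Psi|$ and $|Y|^2=1-h^2$, so $h^2<1$ on a dense open set. Let $t$ be arclength on $B=X/(G\times G')$. Where $h^2<1$, both $M$ and $N$ have metric $dt^2+(1-h(t)^2)\,d\theta^2$ in suitable local coordinates. Hence $\kappa_M=\kappa_N$ on $X$; call this function $\kappa$. The equation $\nabla_Z\Psi=R(Z\wedge Y)$ and its analogue for $N$ now give
\begin{equation}\label{eq:dh}
r|\kappa|\sqrt{1-h^2}=|dh|=s|\kappa|\sqrt{1-h^2}.
\end{equation}

\subsection*{Case 1 ($\kappa$ is not identically zero)}
Then $r=s$ by \eqref{eq:dh}. After dividing by their finite kernels, the circle actions on $M$ and $N$ are of the kind considered in Lemma \ref{lem:rebuild}. Computing the area of a torus orbit in $X$ in two ways shows that they have the same radius function. So $M\cong N$, provided that $B$ is not a circle.

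If $B$ were a circle, $M$ would be compact and $Y$ would have no zeros. At a critical point of $|Y|$ we have $\nabla_YY=0$, which on a surface means $\nabla Y=0$. At such a point $|Y|^2=1-r^2|\varphi|^2$. Since $|\varphi|$ is constant, the maximum and minimum of $|Y|$ would agree. Then $Y$ would be parallel and $M$ flat, contrary to assumption.

\subsection*{Case 2 ($\kappa=0$)}
By \eqref{eq:dh}, $h$ is constant, with $h^2<1$. So $Y$ has constant nonzero length and is parallel. Thus $M$ has a parallel frame, and $X=M\times S^1_r$ isometrically. In particular $\xi$ is parallel, and its dual $1$-form has periods in $2\pi r\Z$. Likewise $\xi'$ is parallel, and its dual $1$-form has periods in $2\pi s\Z$.

Integrating each form over a fiber of the other projection gives $sh\in r\Z$ and $rh\in s\Z$. So $h^2\in\Z$, and therefore $h=0$. The two forms now integrate to a $(G\times G')$-equivariant map $X\to S^1_r\times S^1_s$. The torus acts simply transitively on the target, and $\xi,\xi'$ are orthonormal, parallel and normal to the level sets. Hence $X$ is the Riemannian product $S^1_r\times S^1_s\times B$. Dividing by $G$ and by $G'$ gives $M\cong S^1_s\times B$ and $N\cong S^1_r\times B$. This is alternative (3), and the proof of Theorem \ref{thm:A} is complete.\qed

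\end{document}
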